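\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cv}{\mathcal{V}}
\newcommand{\Sm}{\mathscr{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Termination of flips for Moishezon pairs of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

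\begin{abstract}
We prove, in every dimension, that any sequence of flips terminates for a klt pair on a proper algebraic space which is of log general type or has big boundary. Neither the spaces nor the bases of the flips are assumed to be projective. The number of steps is bounded in terms of the first pair, even when flops are inserted between them. The reason is that such a pair has only finitely many $\bQ$-factorial birational contractions, projective or not, which do not decrease log discrepancies.
\end{abstract}

\maketitle
\tableofcontents

The ground field is $\bC$.

\section{Introduction}

A flip is constructed locally on the base of a contraction, and it need not preserve projectivity. For instance, if the flipping locus of an extremal ray has two connected components, then flipping only one of them gives a proper algebraic space with a numerically trivial effective curve. It is therefore natural to ask for termination of flips on proper algebraic spaces or, equivalently \cite{Art70}, on compact Moishezon varieties. We settle this problem for klt pairs of log general type and for klt pairs with big boundary.

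\begin{thm}\label{main: termination}
Let $(X,B)$ be a klt pair, where $X$ is an algebraic space proper over a quasi-projective variety $T$. Assume that
\begin{equation}\tag{$*$}\label{big}
\text{some real linear combination of $K_X$ and the components of $B$ is big over $T$.}
\end{equation}
Then there is an integer $n_0$ such that every sequence of $(K_X+B)$-flips and divisorial contractions of algebraic spaces over $T$ has at most $n_0$ steps. The same bound holds if arbitrary crepant birational contractions are inserted between the steps.
\end{thm}

Condition \eqref{big} holds if one of $K_X+B$, $B$ and $-K_X$ is big over $T$. Taking $T$ to be a point, we see that flips terminate for every compact complex klt pair of log general type. Theorem \ref{main: termination} comes with the following finiteness statement.

\begin{thm}\label{main: finiteness}
Let $(X,B)$ be as in Theorem \ref{main: termination}. There are only finitely many birational contractions $\phi\colon X\dashrightarrow X'$ over $T$ such that
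\begin{itemize}
\item $X'$ is a $\bQ$-factorial algebraic space, proper over $T$, and
\item $A_{X',\phi_*B}(E)\geq A_{X,B}(E)$ for every prime divisor $E$ over $X$.
\end{itemize}
\end{thm}

Here $A$ denotes the log discrepancy, and two contractions are identified when the induced map between their targets is an isomorphism. For example, a compact complex manifold with big canonical or anticanonical bundle is $K$-equivalent to only finitely many compact complex manifolds.

For projective klt pairs with $K_X+B$ or $B$ big, termination with scaling is proved in \cite{BCHM10}. Han, Qi and Zhuang \cite{HQZ25} bounded the local volumes along an arbitrary MMP of such a pair, and Han, Liu and Zhuang \cite{HLZ25} deduced termination for log general type in dimension at most five. Hashizume \cite{Has26} recently proved bounded termination in all dimensions, together with the finiteness of uniformly klt projective small modifications. His work is the closest to ours. For algebraic spaces, the MMP with scaling for projective morphisms is developed in \cite{VP21,LM22}, and the K\"ahler MMP with scaling is established in \cite{HX26}.

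These termination arguments need a polarization. Hashizume runs an MMP from each model and uses induction on the bases of the resulting Mori fiber spaces. Shokurov's approach through minimal log discrepancies \cite{Sho04} uses that an effective cycle has a nonzero homology class. Neither tool is available on a Moishezon variety. We keep the local volume estimate of \cite{HQZ25} and replace the global arguments by a local one: an extension theorem for holomorphic discs shows that a single scheme of finite type accounts for all points of all models. Termination without a bigness assumption is not settled here.

\section{Preliminaries}

Our terminology for pairs is that of \cite{KM98}, and boundaries have real coefficients. A \textbf{space} is an integral, normal, separated algebraic space of finite type. Points are closed points. Local notions, such as being klt, Cartier or relatively ample, are understood in \'etale charts. A space is $\bQ$-factorial if every Weil divisor on it is $\bQ$-Cartier. We write $A_X$ for $A_{X,0}$.

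A rational map between spaces is a morphism at a point as soon as it extends holomorphically to a neighborhood of that point. Indeed, the projection from its closed graph is then \'etale and birational there.

\subsection{Models}

By Chow's lemma and resolution of singularities, a space $X$ proper over a quasi-projective variety $T$ has a resolution which is projective over $T$. An $\bR$-divisor on $X$ is \textbf{big over $T$} if it is the pushforward of an $\bR$-divisor, big over $T$, on such a resolution. This is the usual notion for $\bR$-Cartier divisors. A \textbf{birational contraction} is a birational map whose inverse contracts no divisor.

\begin{defn}\label{def: model}
Let $(X,B)$ be a klt pair proper over $T$. A \textbf{model} of $(X,B)$ is a birational contraction $X\dashrightarrow X'$ over $T$ to a space proper over $T$, such that $K_{X'}+B'$ is $\bR$-Cartier and $A_{X',B'}\geq A_{X,B}$. Here $B'$ is the pushforward of $B$. The model is \textbf{crepant} if $A_{X',B'}=A_{X,B}$.
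\end{defn}

By a flip or a divisorial contraction we mean any diagram $X\xrightarrow{f}Y\xleftarrow{f'}X'$ of birational morphisms of spaces proper over $T$ in which $f$ is not an isomorphism, $f'$ is small, $-(K_X+B)$ is $f$-ample and $K_{X'}+B'$ is $f'$-ample. No condition is put on relative Picard numbers. By the negativity lemma \cite[Lemma 3.38]{KM98}, applied \'etale locally on $Y$, the space $X'$ is a model of $(X,B)$ which is not crepant.

\begin{lemma}\label{small modification}
Let $(X,B)$ be a klt pair and $D_1,\dots,D_l$ Weil divisors on $X$. There is a small proper birational morphism of spaces $\widetilde X\to X$ such that the strict transforms of all the $D_i$ are $\bQ$-Cartier.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_{m\geq0}\Co_X(mD_1)$ is of finite type. This can be checked on affine \'etale charts, where it follows from \cite{BCHM10}. Its relative Proj is small over $X$ and makes $D_1$ $\bQ$-Cartier \cite[Lemma 6.2]{KM98}. The pullback of $(X,B)$ is again a klt pair, so we may repeat the construction.
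\end{proof}

The next lemma passes from local to global finiteness. It is in the spirit of \cite{BB98}.

\begin{lemma}\label{gluing}
Let $\mathscr S$ be a set of spaces proper over $T$, each equipped with a birational map over $T$ from a fixed space. Suppose there are $X_1,\dots,X_l\in\mathscr S$ with the following property: for every $X'\in\mathscr S$ and $x\in X'$, one of the maps $X'\dashrightarrow X_i$ is a local isomorphism at $x$. Then $\mathscr S$ is finite, up to isomorphisms compatible with the birational maps.
\end{lemma}

\begin{proof}
Let $\Gamma_{ij}\subset X_i\times X_j$ be the closed graph, and let $R_{ij}\subset\Gamma_{ij}$ be the closed subset where at least one projection is not a local isomorphism. For $X'\in\mathscr S$, let $U_i(X')\subset X_i$ be the open set where $X_i\dashrightarrow X'$ is a local isomorphism.

If $(x_i,x_j)\in\Gamma_{ij}$ lies in $U_i(X')\times U_j(X')$, then $x_i$ and $x_j$ have the same image in the separated space $X'$, so $(x_i,x_j)\notin R_{ij}$. Hence, for each irreducible component $R$ of $R_{ij}$, the open subsets
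\[
R\cap \mathrm{pr}_1^{-1}U_i(X')\qquad\text{and}\qquad R\cap\mathrm{pr}_2^{-1}U_j(X')
\]
of $R$ are disjoint, and at least one of them is empty. Define the type of $X'$ to be the record of which of these sets are empty, for all $i,j,R$. There are finitely many types.

Suppose $X'$ and $X''$ have the same type, and let $(x',x'')$ be a point of the graph of $X'\dashrightarrow X''$. By assumption, $x'$ corresponds to some $x_i\in U_i(X')$ and $x''$ to some $x_j\in U_j(X'')$. Then $(x_i,x_j)\in\Gamma_{ij}$. If this point lay on a component $R$ of $R_{ij}$, both displayed sets would be nonempty, since the types agree. So it does not lie on $R_{ij}$. Thus both projections from the graph of $X'\dashrightarrow X''$ are local isomorphisms everywhere. Being proper and birational, they are isomorphisms.
\end{proof}

\subsection{Local volumes}

Let $x\in U$ be a klt singularity of dimension $d$, with zero boundary. For a real valuation $v$ centered at $x$, put $\fa_\lambda(v)=\{g\in\Co_{U,x}\mid v(g)\geq\lambda\}$ and
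\[
\vol(v)=\lim_{\lambda\to\infty}\frac{\dim \Co_{U,x}/\fa_\lambda(v)}{\lambda^d/d!}.
\]
The \textbf{local volume} $\hvol(x,U)$ is the infimum of $A_U(v)^d\vol(v)$ over all such $v$ with $A_U(v)<\infty$ \cite{Li18}. Divisorial valuations suffice to compute it \cite{LX20}. It is unchanged on \'etale neighborhoods, so it is defined on spaces. We use the following two known results.

\begin{thm}\label{local volume facts}
Let $x\in U$ be a klt singularity of dimension $d$.
\begin{enumerate}
\item The local volume is lower semicontinuous on $U$ in the Zariski topology \cite{BL21}.
\item The infimum is attained \cite{Blu18}. Every minimizer $v$ is quasi-monomial \cite{Xu20}, and $\gr_v\Co_{U,x}$ is a finitely generated normal domain of dimension $d$. Its spectrum is a K-semistable Fano cone, which is a special degeneration of $x\in U$ with the same local volume \cite{LX18,XZ25}.
\end{enumerate}
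\end{thm}

\begin{thm}[Xu--Zhuang]\label{local boundedness}
Fix $d$ and $\epsilon>0$. There are positive integers $r,e_0$ and a finite set $\mathcal I\subset\bR$ such that every $d$-dimensional klt singularity with $\hvol(x,U)\geq\epsilon$ satisfies:
\begin{enumerate}
\item $rD$ is Cartier at $x$ for every $\bQ$-Cartier Weil divisor $D$;
\item $\mult_xU\leq e_0$;
\item $\hvol(x,U)\in\mathcal I$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Corollary 1.4]{XZ21}. By \cite{XZ24}, the K-semistable Fano cones of dimension $d$ and volume at least $\epsilon$ are bounded, and their volumes form a finite set. This gives (2) and (3), since multiplicity does not drop under the degeneration in Theorem \ref{local volume facts}.

The following is a variant of \cite[Corollary 2.11]{LiuX19}.

\begin{lemma}\label{strict volume}
Let $\psi\colon (U',x')\to(U,x)$ be a morphism of $d$-dimensional klt singularities which is \'etale outside a subset of codimension at least two in $U'$. If $\hvol(x',U')\leq\hvol(x,U)$, then $\psi$ is quasi-finite at $x'$.
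\end{lemma}

\begin{proof}
Let $v'$ be a minimizer at $x'$ and $v$ its restriction to $\Co_{U,x}$. Since $K_{U'}=\psi^*K_U$, we have $A_U(v)=A_{U'}(v')$. The inclusion $R:=\gr_v\Co_{U,x}\subset R':=\gr_{v'}\Co_{U',x'}$ gives $\vol(v)\leq\vol(v')$. By the hypothesis, $v$ is a minimizer and $\vol(v)=\vol(v')$. In particular $R$ is normal and finitely generated of dimension $d$.

Suppose that $g\in R'\setminus R$ is homogeneous. If $g\notin\operatorname{Frac}R$, then $R\oplus Rg\subset R'$ and $\vol(v')\geq2\vol(v)$, which is impossible. So $g\in\operatorname{Frac}R$, and by normality $g$ has a pole along a height one prime $\mathfrak p$. Choose homogeneous $b_1,\dots,b_{d-1}\in R$ which are algebraically independent modulo $\mathfrak p$. Every nontrivial linear combination of the monomials $g^jb^\alpha$ with $j\geq1$ has a pole along $\mathfrak p$, so these monomials are linearly independent modulo $R$. The number of them of weight less than $\lambda$ grows like a positive multiple of $\lambda^d$. Hence $\vol(v')>\vol(v)$, again a contradiction.

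Thus $R=R'$, and $\Co_{U,x}\to\Co_{U',x'}/\fa_\lambda(v')$ is surjective for all $\lambda$. By Izumi's inequality \cite{Li18}, $\fa_\lambda(v')\subset\fm_{x'}^2$ for $\lambda\gg0$. So $\fm_x$ generates $\fm_{x'}$.
\end{proof}

\subsection{Arcs}

An arc is a morphism from $\operatorname{Spec}\bC[[\sigma]]$.

\begin{lemma}[{cf.~\cite[Lemma 3.4]{DL99}}]\label{hensel}
Let $p\colon Y\to W$ be a proper birational morphism of smooth varieties and $\kappa$ an integer. Let $\gamma,\gamma'$ be arcs on $Y$ with $\ord_\gamma K_{Y/W}\leq\kappa$. If $p\gamma\equiv p\gamma'$ modulo $\sigma^{2\kappa+1}$, then $\gamma\equiv\gamma'$ modulo $\sigma^{\kappa+1}$.
\end{lemma}

\begin{proof}
Hensel's lemma gives an arc $\gamma''\equiv\gamma$ modulo $\sigma^{\kappa+1}$ with $p\gamma''=p\gamma'$. It has finite order along $K_{Y/W}$, so $p$ is an isomorphism over the generic point of $p\gamma''$. Hence $\gamma''=\gamma'$.
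\end{proof}

\section{Proof of main results}

Fix $(X,B)$ and $T$ as in Theorem \ref{main: termination}. We may assume that $X\to T$ is surjective and that $d=\dim X\geq2$. Let $W\to X$ be a log resolution which is projective over $T$. Let $\overline W$ be a smooth projective compactification of $W$, and $H$ a very ample divisor on $\overline W$. For every model $X'$, the map $W\dashrightarrow X'$ is a birational contraction. If $D$ is a divisor on $W$, we write $D'$ for its pushforward to $X'$. Divisors on $\overline W$ are first restricted to $W$.

\begin{defn}
Let $\Sm$ be the set of models $X'$ of $(X,B)$ on which $K_{X'}$ and $H'$ are $\bQ$-Cartier.
\end{defn}

Every $X'\in\Sm$ is klt, and our aim is to show that $\Sm$ is finite. We first bound the singularities of its members. A general curve through a point $x\in X'$ then gives a disc of bounded complexity in a fixed affine variety. Deformations of these discs are governed by a scheme of finite type, and Noetherianity of that scheme finishes the proof.

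The first step follows \cite{HQZ25}. The form in which we use it, where a threshold bound for all multiples of one big divisor controls Cartier indices on a variety known only in codimension one, appears in \cite[Lemma 2.4 and Theorem 3.5]{Jia25}. We give the argument in full because $X'$ is not projective.

\begin{lemma}\label{threshold}
There is an integer $C\geq1$ such that, for every $X'\in\Sm$, every prime divisor $E$ over $X'$, every $m\geq1$ and every $D\in|mH|$ on $\overline W$,
\[
A_W(E)\leq CA_{X'}(E)\qquad\text{and}\qquad \ord_E(D')\leq CmA_{X'}(E).
\]
Moreover, $\hvol(x,X')\geq H^d/C^d$ for every $x\in X'$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the reduced divisor on $W$ formed by the strict transform of $B$ and the exceptional divisors over $X$. By \eqref{big}, the span of $K_W$ and the components of $\Sigma$ contains a divisor which is big over $T$. Bigness is an open condition, so Kodaira's lemma gives an integral divisor $D_0$ in this span with
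\[
D_0+L\sim H|_W+G,
\]
where $G\geq0$ and $L$ is the pullback of a Cartier divisor on $T$. These choices do not depend on $X'$.

The two inequalities are unaffected by a small modification of $X'$. By Lemma \ref{small modification}, we may therefore assume, while proving them, that all components of $\Sigma'$ and $G'$ are $\bQ$-Cartier. For a divisor $D$ on $W$ such that $D'$ is $\bQ$-Cartier, put
\[
\varphi(D)=\ord_E(D')-\ord_E(D).
\]
The function $\varphi$ is linear, and it vanishes on principal divisors and on $L$. Below, the constants $C_i$ are independent of $X'$ and $E$.

The crepant pullback of $(X,B)$ to $W$ has boundary at most $(1-c)\Sigma$ for some $c\in(0,1)$, and $\ord_E\Sigma\leq A_W(E)$. Hence
\[
A_{X'}(E)\geq A_{X',B'}(E)\geq A_{X,B}(E)\geq cA_W(E),
\]
which is the first inequality.

Let $P$ be a component of $\Sigma$. Then $0\leq\ord_EP\leq A_W(E)$. Either $P'=0$, or $P'$ has coefficient $b>0$ in $B'$, and then $0\leq\ord_EP'\leq A_{X'}(E)/b$ because $(X',B')$ is klt. Also $\varphi(K_W)=A_W(E)-A_{X'}(E)$. It follows that $|\varphi(D_0)|\leq C_1A_{X'}(E)$. Since $G'\geq0$, we have $-\varphi(G)\leq\ord_EG\leq C_2A_W(E)$. Therefore
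\[
\varphi(H)=\varphi(D_0)-\varphi(G)\leq C_3A_{X'}(E).
\]
A divisor $D\in|mH|$ has multiplicity at most $mH^d$ at every point, so $\ord_ED\leq mH^dA_W(E)$. The second inequality follows from $\ord_ED'=\ord_ED+m\varphi(H)$.

Now return to the original $X'$, and let $(U,x)$ be an \'etale chart. A divisor $E$ over $U$ with center $x$ is extracted by blowing up an $\fm_x$-primary ideal, so it is a divisor over $X'$. If $mH'$ is Cartier, a local trivialization embeds $H^0(\overline W,mH)$ in $\Co_{U,x}$. By the second inequality, the image meets $\fa_\lambda(\ord_E)$ trivially when $\lambda>CmA_{X'}(E)$. Letting $m\to\infty$ gives $(CA_{X'}(E))^d\vol(\ord_E)\geq H^d$.
\end{proof}

By Theorem \ref{local boundedness}, all points of all members of $\Sm$ have multiplicity at most a fixed $e_0$ and local volume in a fixed finite set $\mathcal I$. After replacing $H$ by a fixed multiple and enlarging $C$, we may also assume that \emph{$H'$ is Cartier on every $X'\in\Sm$} and that $|H|$ embeds $\overline W$ projectively normally. Let $\widehat W$ be the affine cone over $\overline W$.

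For $1\leq e\leq e_0$, put $S_e=\Sym^e\widehat W$. This is a normal affine variety of dimension $M=e(d+1)$. A \textbf{projection} of $S_e$ is a finite birational morphism
\[
(a,y)\colon S_e\longrightarrow\{F=0\}\subset\bA^M\times\bA^1,
\]
where $F$ is an irreducible polynomial. We regard $F_y=\partial F/\partial y$ as a function on $S_e$. For a given smooth point of $S_e$, a general linear projection has $F_y\neq0$ at that point. So we can fix a finite set $\Pi_e$ of projections whose functions $F_y$ have no common zero on the smooth locus of $S_e$.

We attach the following data to a point $x\in X'\in\Sm$ of multiplicity $e$.
\begin{itemize}
\item A closed subset $Z\subset X'$ of codimension at least two such that $X'\setminus Z$ is an open subset of $W$.
\item An affine \'etale neighborhood $U^a$ of $x$ on which $H'$ is trivial. The sections of $H$ define a morphism $s\colon U^a\to\widehat W$. Away from $Z$, it avoids the vertex and lifts the map to $W$.
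\item Functions $z=(z_1,\dots,z_d)$ on $U^a$ which generate a reduction of $\fm_x$.
\item An analytic neighborhood $U\subset U^a$ of $x$, identified with its image in $X'$, such that $z\colon U\to\Delta\times P$ is finite of degree $e$ and $z^{-1}(0)=\{x\}$. Here $\Delta$ is a disc with coordinate $t=z_1$, and $P$ is a polydisc with coordinates $w=(z_2,\dots,z_d)$.
\end{itemize}
Sending a point to its fiber is a holomorphic map $\Delta\times P\to\Sym^eU$. Composing it with $\Sym^e(s)$, we obtain a family of discs
\[
\delta\colon\Delta\times P\longrightarrow S_e.
\]
We always make a general linear change of $z_1,\dots,z_d$, and we shrink $\Delta\times P$ when needed. Then $\Delta\times\{0\}$ meets $z(Z\cap U)$ at most at the origin. Since $\dim Z\leq d-2$, the disc $\Delta\times\{w\}$ misses $z(Z\cap U)$ for almost every $w$.

\begin{lemma}\label{bounded contact}
There is an integer $k_0$, independent of $X'$ and $x$, such that for some projection in $\Pi_e$ the function $F_y(\delta(t,0))$ has order at most $k_0$ at $t=0$.
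\end{lemma}

\begin{proof}
Fix $D\in|H|$. Let $Y$ be a smooth variety with proper birational morphisms to $W$ and $X'$ such that $\fm_x\Co_Y=\Co_Y(-\sum m_jE_j)$. We choose $Y$ before the linear change of the $z_i$. Near the fiber over $x$ the $z_i$ generate $\fm_x\Co_Y$, so they define a map to $\mathbb P^{d-1}$. The curve $z^{-1}(\Delta\times\{0\})$ has as its strict transform the fiber of this map over the general point $[1:0:\dots:0]$.

Each branch of this strict transform therefore meets the fiber over $x$ at a general point of some $E_j$ dominating $\mathbb P^{d-1}$. This point lies on no other component of $K_{Y/W}$ or of the pullback of $D'$. Near it, $Y$ has analytic coordinates
\[
\tau,\ z_2/z_1,\ \dots,\ z_d/z_1,\qquad\text{with } z_1=\tau^{m_j}.
\]
In particular $m_j\leq e$. The form $dz_1\wedge\dots\wedge dz_d$ is regular on the smooth locus of $U$ and vanishes to order $dm_j-1$ along $E_j$. Hence $A_{X'}(E_j)\leq dm_j$. By Lemma \ref{threshold},
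\[
A_W(E_j)\leq Cdm_j\qquad\text{and}\qquad\ord_{E_j}D'\leq Cdm_j.
\]

Put $t=\sigma^{e!}$ and $\kappa=Cd\cdot e!$. The $e$ points of $z^{-1}(t,0)$ trace out arcs $\gamma_1,\dots,\gamma_e$ on $Y$. They are given on the various branches by $\tau=\zeta\sigma^{e!/m_j}$ with $\zeta^{m_j}=1$, so they are pairwise distinct modulo $\sigma^{\kappa+1}$. Each has order at most $\kappa$ along $K_{Y/W}$ and along the pullback of $D'$. By Lemma \ref{hensel}, their images in $W$ are pairwise distinct modulo $\sigma^{2\kappa+1}$. The arcs $s\gamma_i$ on $\widehat W$ have order at most $\kappa$ at the vertex. Dividing by a coordinate of least order, we see that they are pairwise distinct modulo $\sigma^{3\kappa+1}$.

Let $I$ be the ideal on $\widehat W^e$ which is the product of the ideals of the loci $\{p_i=0\}$ and $\{p_i=p_j\}$, $i<j$. We have shown that the arc $(s\gamma_1,\dots,s\gamma_e)$ has order at most $3e^2\kappa$ along $I$. The complement of the zero set of $I$ maps to the smooth locus of $S_e$. By the Nullstellensatz, the ideal on $\widehat W^e$ generated by the functions $F_y$ from $\Pi_e$ contains a fixed power of $I$. So one of these functions has bounded order along the arc. Since the image of the arc in $S_e$ is $\delta(\sigma^{e!},0)$, the lemma follows.
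\end{proof}

The next theorem is the main step. The parameter space in its proof comes from the Weierstrass division argument of Drinfeld \cite{Dri02}, and the extension argument is the classical one of Hartogs and Levi.

\begin{thm}\label{test scheme}
There is a normal scheme $\Cv$ of finite type, with a rational map to $W$ which is dominant on each component, that has the following property. Write $\Phi_{X'}\colon\Cv\dashrightarrow X'$ for the induced map to $X'\in\Sm$. For every $x\in X'\in\Sm$ there is a point $c\in\Cv$ such that
\begin{enumerate}
\item $\Phi_{X'}$ is a morphism at $c$, and $\Phi_{X'}(c)=x$;
\item if $X''\in\Sm$ and $\Phi_{X''}$ is a morphism at $c$, then $X'\dashrightarrow X''$ is a morphism at $x$, with value $\Phi_{X''}(c)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1. Construction of $\Cv$.}
Fix $e\leq e_0$, a projection in $\Pi_e$ with equation $F$, and an integer $0\leq k\leq k_0$. Consider triples $\nu=(q,\bar a,\bar y)$, where $q\in\bC[t]$ is monic of degree $k$, and $\bar a\in\bC[t]^M$ and $\bar y\in\bC[t]$ have degree less than $2k$. The conditions
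\[
q^2\mid F(\bar a,\bar y),\qquad q\mid F_y(\bar a,\bar y)
\]
define a reduced closed subscheme $N$ of an affine space. Let $\widetilde N$ be its normalization. By Taylor's formula,
\[
\widetilde F(\nu,t,\xi,\eta)=q(t)^{-2}\,F\bigl(\bar a(t)+q(t)^2\xi,\ \bar y(t)+q(t)\eta\bigr)
\]
is a regular function on $\widetilde N\times\bA^1\times\bA^M\times\bA^1$. Put
\[
V=\{\widetilde F=0,\ \partial\widetilde F/\partial\eta\neq0\}.
\]
Then $V$ is \'etale over $\widetilde N\times\bA^1\times\bA^M$, hence normal. The morphism
\[
(\bar a+q^2\xi,\ \bar y+q\eta)\colon V\longrightarrow\{F=0\}
\]
is dominant on each component, as one sees by varying $\xi$. It therefore lifts to the normalization, giving $h\colon V\to S_e$.

Take the components of $V\times_{S_e}\widehat W^e$ which dominate a component of $V$, and normalize them. The result is finite and surjective over $V$, and each of its components dominates $\widehat W^e$. Let $\Cv$ be the disjoint union of these schemes over the finitely many choices of $e$, the projection and $k$. The first factor of $\widehat W^e$ defines the rational map $\Cv\dashrightarrow W$.

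\smallskip
\emph{Step 2. Lifting $\delta$ to $V$.}
Fix $x\in X'\in\Sm$. Choose a projection as in Lemma \ref{bounded contact}, let $k\leq k_0$ be the order of $F_y(\delta(t,0))$, and let $V$ be the corresponding scheme from Step 1. Weierstrass preparation gives $F_y\circ\delta=qu$, where $u$ is a unit and $q$ is a Weierstrass polynomial in $t$ of degree $k$. Let $\bar a$ and $\bar y$ be the remainders of $a\circ\delta$ and $y\circ\delta$ on division by $q^2$, and write
\[
a\circ\delta=\bar a+q^2\xi_\delta,\qquad y\circ\delta=\bar y+q\eta_\delta
\]
with $\xi_\delta,\eta_\delta$ holomorphic in $(t,w)$. Then $F(\bar a,\bar y)$ is divisible by $q^2$ and $F_y(\bar a,\bar y)$ is divisible by $q$. By uniqueness of Weierstrass division, the quotients are polynomials in $t$. So $w\mapsto(q,\bar a,\bar y)$ is a holomorphic map $P\to N$.

Since $\widetilde N\to N$ is finite and surjective, there is a finite surjective map of normal germs $(\widetilde P,o)\to(P,0)$ over which this map lifts to $\tilde\nu\colon\widetilde P\to\widetilde N$. We pull back $\delta,\xi_\delta,\eta_\delta$ to $\Delta\times\widetilde P$ and keep their names. Along the map
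\[
v(t,w)=\bigl(\tilde\nu(w),\,t,\,\xi_\delta(t,w),\,\eta_\delta(t,w)\bigr)
\]
we have $\widetilde F=0$ and $\partial\widetilde F/\partial\eta=u$. Hence $v$ maps $\Delta\times\widetilde P$ to $V$. The projection of $S_e$ is an isomorphism over $\{F_y\neq0\}$, so $h\circ v=\delta$ where $q\neq0$, and thus everywhere. Put $v_0=v(0,o)$.

\smallskip
\emph{Step 3. The rational map $V\to S_e\dashrightarrow\Sym^eX'$ is a morphism at $v_0$.}
Let $\Omega\subset\widehat W\setminus\{0\}$ be the inverse image of the analytic open set $U\setminus Z\subset W$. Then $\Sym^e\Omega$ is open in $S_e$. On it, the rational map $S_e\dashrightarrow\Sym^eX'$ is holomorphic and factors through a holomorphic map
\[
\rho\colon\Sym^e\Omega\longrightarrow\Sym^eU\subset\Sym^eU^a.
\]
The point $\delta(t,w)$ lies in $\Sym^e\Omega$ whenever $(t,w)$ does not lie over $z(Z\cap U)$.

We identify a neighborhood of $v_0$ in $V$ with its image in $\widetilde N\times\bA^1\times\bA^M$. For $\lambda=(\nu,w,\zeta)\in\widetilde N\times\widetilde P\times\bC^M$ close to $\lambda_0=(\tilde\nu(o),o,0)$, consider the disc in $V$ given by
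\[
\theta_\lambda(t)=\bigl(\nu,\,t,\,\xi_\delta(t,w)+\zeta\bigr).
\]
Note that $\nu$ and $w$ vary independently. We have $h\theta_{\lambda_0}(t)=\delta(t,o)$, which lies in $\Sym^e\Omega$ for $t\neq0$. Choose a small $\epsilon>0$, and then a neighborhood $\Lambda$ of $\lambda_0$ which is a product of three connected open sets, so that for every $\lambda\in\Lambda$:
\begin{itemize}
\item $\theta_\lambda$ is defined on the closed disc $|t|\leq\epsilon$;
\item $h\theta_\lambda$ maps the annulus $\epsilon/2\leq|t|\leq\epsilon$ into $\Sym^e\Omega$.
\end{itemize}
The complex space $\Lambda$ is normal and connected, hence irreducible.

Embed the affine variety $\Sym^eU^a$ as a closed subset of an affine space. On the annulus we have a Laurent expansion
\[
\rho h\theta_\lambda(t)=\sum_{j\in\mathbb Z}b_j(\lambda)t^j,
\]
whose coefficients are holomorphic vector-valued functions on $\Lambda$. Choose $w_1\in\widetilde P$ close to $o$ such that the corresponding disc in $\Delta\times P$ misses $z(Z\cap U)$, and put $\lambda_1=(\tilde\nu(w_1),w_1,0)\in\Lambda$. Then $h\theta_{\lambda_1}=\delta(\cdot,w_1)$ maps the whole closed disc $|t|\leq\epsilon$ into $\Sym^e\Omega$. The same is true for all $\lambda$ near $\lambda_1$. Hence the $b_j$ with $j<0$ vanish near $\lambda_1$. By irreducibility they vanish on all of $\Lambda$.

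Thus $\rho h\theta$ extends holomorphically to $\Lambda\times\{|t|<\epsilon\}$. The extension satisfies the equations of $\Sym^eU^a$, so it induces a map to $\Sym^eX'$. Restrict it to $w=o$. The map $(\nu,\zeta,t)\mapsto\theta_{(\nu,o,\zeta)}(t)$ is an isomorphism onto a connected neighborhood of $v_0$. We obtain a holomorphic map from this neighborhood to $\Sym^eX'$. It agrees with the given rational map over the annulus, and hence wherever the latter is defined. This proves the claim.

\smallskip
\emph{Step 4. Choice of $c$.}
The morphism $(X')^e\to\Sym^eX'$ is finite and $\Cv$ is normal. By Step 3, $\Phi_{X'}$ is therefore a morphism at every point of $\Cv$ over $v_0$.

The fiber product $(\Delta\times\widetilde P)\times_V\Cv$ is finite and surjective over $\Delta\times\widetilde P$. Choose an irreducible germ $Q$ in it which maps onto the germ of $\Delta\times\widetilde P$ at $(0,o)$. Let $c\in\Cv$ be the image of its base point, so that $c$ lies over $v_0$. Let $\beta\colon Q\to\Delta\times P$ be the resulting finite map, and let $\alpha\colon Q\to X'$ be induced by $\Phi_{X'}$.

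Let $p\in Q$ satisfy $\beta(p)\notin z(Z\cap U)$. Its image in $\widehat W^e$ is $(s(u_1),\dots,s(u_e))$, where $u_1,\dots,u_e$ list the fiber $z^{-1}(\beta(p))$. So $\alpha(p)=u_1$. Such points are dense in $Q$. By continuity, $\Phi_{X'}(c)=x$ and $z\circ\alpha=\beta$. This proves (1). It also shows that $\alpha$ is finite. Since $\dim Q=d$ and the germ $(X',x)$ is irreducible, every representative of $Q$ maps onto a neighborhood of $x$.

Suppose that $\Phi_{X''}$ is a morphism at $c$. Near $c$, the map $(\Phi_{X'},\Phi_{X''})$ takes values in the closed graph of $X'\dashrightarrow X''$. Shrinking $Q$, we see that $X'\dashrightarrow X''$ maps all points of its domain near $x$ into any prescribed neighborhood of $\Phi_{X''}(c)$. As $X'$ is normal, Riemann's extension theorem gives (2).
\end{proof}

\begin{thm}\label{M is finite}
The set $\Sm$ is finite.
\end{thm}

\begin{proof}
The domains of definition of the maps $\Phi_{X'}$ are Zariski open in the Noetherian scheme $\Cv$, so finitely many of them cover their union. By Theorem \ref{test scheme}, there are $X_1,\dots,X_l\in\Sm$ such that, for every $x\in X'\in\Sm$, one of the maps $X'\dashrightarrow X_i$ is a morphism at $x$.

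Suppose that a prime divisor of $W$ is contracted on $X'$. Taking $x$ in its center, we see that it is contracted on some $X_i$. So only finitely many divisors of $W$ are contracted on members of $\Sm$. It is therefore enough to prove the finiteness of a subset $\Sm_0\subset\Sm$ whose members all contract the same divisors. These members are isomorphic in codimension one.

For $\mu\in\mathcal I$ and $X'\in\Sm_0$, put
\[
\Cv_{\mu}(X')=\{c\in\Cv\mid\Phi_{X'}\text{ is a morphism at $c$ and }\hvol(\Phi_{X'}(c),X')\geq\mu\}.
\]
This set is Zariski open, because the local volume is lower semicontinuous and takes finitely many values. For each $\mu$, choose a finite subset $\Sm_\mu\subset\Sm_0$ such that the sets $\Cv_\mu(X'')$ with $X''\in\Sm_\mu$ cover the union of all the $\Cv_\mu(X')$.

Let $x\in X'\in\Sm_0$, put $\mu=\hvol(x,X')$, and let $c$ be given by Theorem \ref{test scheme}. Then $c\in\Cv_\mu(X')$, so $c\in\Cv_\mu(X'')$ for some $X''\in\Sm_\mu$. Thus $X'\dashrightarrow X''$ is a morphism at $x$, and the image of $x$ has local volume at least $\mu$. By Lemma \ref{strict volume}, applied in \'etale charts, this morphism is quasi-finite at $x$. By Zariski's main theorem it is a local isomorphism at $x$. Lemma \ref{gluing}, applied with the finite set $\bigcup_{\mu\in\mathcal I}\Sm_\mu$, shows that $\Sm_0$ is finite.
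\end{proof}

\begin{proof}[Proof of Theorem \ref{main: termination}]
By Lemma \ref{small modification}, every model $X'$ of $(X,B)$ has a small modification in $\Sm$. This modification has the same log discrepancy function $A_{X',B'}$. By Theorem \ref{M is finite}, at most $n_0:=|\Sm|$ such functions occur.

Every term of a sequence as in the theorem is a model of $(X,B)$. The log discrepancy function is nondecreasing along the sequence, and it changes at every flip and every divisorial contraction. Hence there are at most $n_0$ such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: finiteness}]
Every $\bQ$-factorial model belongs to $\Sm$, which is finite by Theorem \ref{M is finite}.
\end{proof}

\end{document}
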